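# A short proof of existence for the stochastic isentropic Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Berthelin and Vovelle on martingale entropy solutions of the stochastically forced isentropic Euler system, for every $\gamma>1$. The approximate solutions solve a finite system of stochastic differential equations, so no parabolic theory is needed. The reduction of Young measures is proved in full, by a one-page argument based on Loewner kernels.

## 1. The theorem and its background

Fix $\gamma>1$ and $T>0$. Let $\mathbb T=\mathbb R/\mathbb Z$, $Q=(0,T)\times\mathbb T$, and
$$\theta=\frac{\gamma-1}2,\qquad \kappa=\frac{\theta^2}{\gamma},\qquad \lambda=\frac1{2\theta}-\frac12 .$$
A state $U=(\rho,q)$ belongs to $\mathcal U=\mathcal U_+\cup\{0\}$, where $\mathcal U_+=\{\rho>0\}$. We write
$$u=q/\rho\quad(u=0\text{ if }U=0),\qquad c=\rho^\theta,\qquad r=1+|u|+c,\qquad F(U)=(q,\ \rho u^2+\kappa\rho^\gamma).$$
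Let $W=(\beta_k)_{k\ge1}$ be independent Brownian motions. For $\ell^2$-valued $f$, write $f\cdot dW=\sum_k f_k\,d\beta_k$. The system is
$$dU+\partial_xF(U)\,dt=\big(0,\ \rho\,\sigma(x,U)\cdot dW\big),\qquad U(0)=U_0. \tag{1}$$
We set $\sigma(x,0)=0$ and assume:

**(N)** The map $\sigma:\mathbb T\times\mathcal U_+\to\ell^2$ is Borel in $x$, is continuous in $U$, and satisfies $|\sigma|\le A_0r$.

Let $\mu(dz)=b_\lambda(1-z^2)^\lambda dz$ on $(-1,1)$, with $b_\lambda$ chosen to give total mass one. Define
$$\chi(U,\xi)=b_\lambda\big(c^2-(\xi-u)^2\big)^\lambda\,\mathbf 1_{|\xi-u|<c},\qquad \psi(U,\xi)=\big(\theta\xi+(1-\theta)u\big)\chi(U,\xi).$$
The entropy pair generated by a continuous function $g$ is
$$\eta_g=\int g\chi\,d\xi=\rho\int g(u+zc)\,d\mu,\qquad H_g=\int g\psi\,d\xi=\rho\int (u+\theta zc)\,g(u+zc)\,d\mu .$$
The subscript $E$ stands for $g=\xi^2/2$, which gives the energy $\eta_E=\frac12\rho u^2+\frac{\kappa}{\gamma-1}\rho^\gamma$.

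**Theorem 1.** *Assume (N). Let $U_0:\mathbb T\to\mathcal U$ be measurable, with $\int_{\mathbb T}\rho_0r_0^a<\infty$ for some $a>6+1/\theta$. There exist a filtered probability space satisfying the usual conditions, independent $(\mathcal F_t)$-Brownian motions $W=(\beta_k)$, and a predictable process $U$ with the following properties.*

1. *The paths of $U$ lie in $C([0,T];H^{-1}(\mathbb T))$, and $U(0)=U_0$.*
2. *$U$ is given by a $\mathcal U$-valued function on $\Omega\times Q$, and*
$$\mathbb E\int_Q\rho r^a+\mathbb E\operatorname*{ess\,sup}_{0<t<T}\int_{\mathbb T}\eta_E(U)<\infty .$$
3. *For each convex $g\in C^2(\mathbb R)$ with $|g'(\xi)|\le C(1+|\xi|)$ and each $0\le\varphi\in C^1_c([0,T)\times\mathbb T)$, almost surely,*
$$\int_Q\Big(\eta_g\,\partial_t\varphi+H_g\,\partial_x\varphi+\tfrac12\eta_{g''}|\sigma|^2\varphi\Big)+\int_{\mathbb T}\eta_g(U_0)\varphi(0)+\int_0^T\Big(\int_{\mathbb T}\eta_{g'}\,\sigma\,\varphi\,dx\Big)\cdot dW\ \ge\ 0. \tag{2}$$

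### Relation to the theorem of Berthelin and Vovelle

Theorem 1 gives a martingale solution in the sense of [BV, Theorem 2.5]. Their $\sigma_k^*$ is our $\sigma_k$, and their $\mathbf G$ is $\rho|\sigma|$. Their hypothesis on $U_0$ implies ours, with $a\ge16+2/\theta$. Their requirement $\rho\sigma\in L^2(\Omega\times Q;\ell^2)$ follows from (3) below. Their entropy inequality has coefficient $1$ instead of $\frac12$ in front of the nonnegative Itô term, so it follows from (2).

One point of interpretation must be stated. The hypotheses of [BV] list continuity of each coordinate $\sigma_k$, whereas (N) asks for continuity in $U$ of the whole sequence in $\ell^2$. Given the former, the latter says exactly that $\mathbf G$ is continuous in $U$. This is automatic for finitely many modes, for $\sigma$ independent of $U$, and whenever $\sum\sigma_k^2$ converges locally uniformly. It also follows from the hypotheses of [CHW].

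The proof in [BV] needs this continuity too: Section 7 shows that its final passage to the limit fails without it. We therefore read it as part of their statement. For $\mathbf G$ discontinuous in $U$, neither proof gives existence, and we make no claim.

### Previous results

In the deterministic case, the central step is to show that a Young measure satisfying Tartar's relation is a Dirac mass. For bounded solutions this is due to DiPerna [Di], Ding–Chen–Luo and Chen [DCL], Lions–Perthame–Tadmor [LPT], and Lions–Perthame–Souganidis [LPS]. Unbounded supports were treated by LeFloch–Westdickenberg [LW] and Chen–Perepelitsa [CP]. For general $\gamma<3$, these proofs analyze singularities of fractional derivatives of $\chi$.

Berthelin and Vovelle [BV] first solve a parabolic stochastic system, which requires a lower bound on the density. They then combine the stochastic compensated compactness of Feng–Nualart [FN] with the reduction of [LPS].

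Chen–Huang–Wang [CHW] treat finite-energy data on the line and general pressure laws, again through a parabolic stochastic system and random Young measures. Dai et al. [DK] construct bounded solutions with damping. Chaudhary–Koley [CK] obtain measure-valued solutions from a finite volume scheme.

### What is new

The contribution is the proof, which is simpler in three ways.

* **The reduction is elementary** (Lemma 3). One argument covers all $\gamma>1$ and unbounded supports, with no fractional derivatives.
* **There is no parabolic problem.** We use a semi-discrete Lax–Friedrichs scheme, for which positivity of the density takes one line. Only one limit is taken.
* **Compensated compactness stays deterministic.** It supplies compact subsets of $L^2(Q)$, so the approximations are tight in the strong topology. Random Young measures and martingale identification are not needed.

As by-products, we need fewer moments and no continuity of $\sigma$ in $x$.

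## 2. Standard tools

Besides finite-dimensional Itô calculus, the Itô isometry, Prokhorov's theorem and Skorokhod's representation theorem, we use the following facts.

**(T1) Entropies** [LPT]. For $g\in C^2$ we have $\nabla H_g=\nabla\eta_g\,F'$ on $\mathcal U_+$. If $g$ is convex, so is $\eta_g$.

**(T2) Murat's lemma and the div–curl lemma** [Da]. Let $(a_n^i,b_n^i)\rightharpoonup(a^i,b^i)$ in $L^p(Q)$ for $i=1,2$, with $p>2$. Suppose each sequence $\partial_ta_n^i+\partial_xb_n^i$ is the sum of a relatively compact sequence in $H^{-1}(Q)$ and a bounded sequence in $L^1(Q)$. Then $a_n^1b_n^2-a_n^2b_n^1\to a^1b^2-a^2b^1$ in distributions.

**(T3) Young measures** [Ba]. Let $U_n$ be bounded in $L^1(Q)$, with values in a closed subset of $\mathbb R^2$. Along a subsequence, there are probability measures $\nu_{t,x}$ on that set such that $f(U_n)\rightharpoonup\int f\,d\nu_{t,x}$ whenever $f$ is continuous and $f(U_n)$ is uniformly integrable. If almost every $\nu_{t,x}$ is a Dirac mass, the subsequence converges in measure.

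**(T4) Weak existence** [IW, Ch. IV, §2]. A finite-dimensional stochastic differential equation with bounded continuous coefficients has a weak solution.

From now on, define $p>2$ by $3p+(p-1)/\theta=a$. Since $\rho\le r^{1/\theta}$,
$$(\rho r^3)^p\le\rho r^a. \tag{3}$$
Extended by $+\infty$ outside $\mathcal U$, the functions $\rho r^a$ and $\eta_E$ are lower semicontinuous on $\mathbb R^2$.

**Lemma 2.** *On a finite measure space, let $\mathcal U$-valued functions $U_n$ converge a.e. to $U$, with $\int\rho_nr_n^a\le C$. Then $U\in\mathcal U$ a.e. and $\int\rho r^a\le C$.*

*Suppose also that $f_n$, real or $\ell^2$-valued, satisfy $|f_n|\le C'\rho_nr_n^3$ and converge a.e. on $\{\rho>0\}$ to $f$. Put $f=0$ on $\{\rho=0\}$. Then $f_n\to f$ in $L^2$.*

*Proof.* The first assertion is Fatou's lemma. By (3), $\rho_n$ and $f_n$ are bounded in $L^p$. In particular $\int_{\{\rho=0\}}\rho_n\to0$, and Hölder's inequality gives
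$$\int_{\{\rho=0\}}|f_n|\le C''\Big(\int_{\{\rho=0\}}\rho_n\Big)^{1-3/a}\to0 .$$
Thus $f_n\to f$ in measure, and hence in $L^2$. ∎

## 3. Deterministic compactness

Fix a countable set $\mathcal G\subset C_c^\infty(\mathbb R)$ that is dense in $C_0(\mathbb R)$.

**Lemma 3 (reduction).** *Let $\nu$ be a probability measure on $\mathcal U$, and let $\langle\cdot\rangle$ denote integration against $\nu$. Suppose that $\langle\rho^2r^2\rangle<\infty$ and that*
$$\langle\eta_gH_{\tilde g}-\eta_{\tilde g}H_g\rangle=\langle\eta_g\rangle\langle H_{\tilde g}\rangle-\langle\eta_{\tilde g}\rangle\langle H_g\rangle\qquad(g,\tilde g\in\mathcal G). \tag{4}$$
*Then $\nu$ is a Dirac mass.*

The normalization in Step 1 comes from [LPT], and Step 4 ends as in [LPS]. Steps 2 and 3 are suggested by Loewner's theorem [Lo], according to which a function with a positive semidefinite divided-difference kernel is analytic. We borrow the mollification used in that theory [BS], but none of its results.

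*Proof.* **Step 1: a divided difference.** Put $\bar\chi=\langle\chi\rangle$ and $\bar\psi=\langle\psi\rangle$. We have $\int\chi\,d\xi=\rho$ and $\int|\psi|\,d\xi\le C\rho r$. By Fubini, both sides of (4) are integrals of $g(\xi)\tilde g(\zeta)$ against kernels in $L^1(\mathbb R^2)$. These kernels therefore agree:
$$\theta(\zeta-\xi)\langle\chi(\xi)\chi(\zeta)\rangle=\bar\chi(\xi)\bar\psi(\zeta)-\bar\chi(\zeta)\bar\psi(\xi)\quad\text{for a.e. }(\xi,\zeta). \tag{5}$$

The function $\bar\chi$ is integrable, and it is lower semicontinuous by Fatou's lemma. So $I=\{\bar\chi>0\}$ is open, and $1/\bar\chi$ is locally bounded on $I$. The functions $f(U,\cdot)=\chi(U,\cdot)/\bar\chi\ge0$ and $m=\bar\psi/(\theta\bar\chi)$ belong to $L^1_{\rm loc}(I)$, and (5) becomes
$$\langle f(\xi)f(\zeta)\rangle=\frac{m(\zeta)-m(\xi)}{\zeta-\xi}\quad\text{a.e. on }I\times I .$$

**Step 2: high-order differences of $f$ are small.** Fix $0\le\alpha\in C_c^\infty(I)$. The function $v(t)=\int\alpha(\xi-t)m(\xi)\,d\xi$ is smooth near $0$. For a.e. $(s,t)$ near the origin,
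$$\int\alpha(\xi)\langle f(\xi+s)f(\xi+t)\rangle\,d\xi=\frac{v(t)-v(s)}{t-s}=\int_0^1v'\big(s+\tau(t-s)\big)\,d\tau=:K(s,t).$$
The last expression shows that $K$ is smooth near the origin, including on the diagonal.

Fix an integer $k>2\lambda+3$ and let $\phi=\sum_{i=0}^k(-1)^i\binom ki\mathbf 1_{(i,i+1)}$. This function equals $1$ on $(0,1)$ and is orthogonal to polynomials of degree less than $k$. For small $h\ne0$, put
$$X_h(U)=\int\alpha(\xi)\Big(\int f(U,\xi+hs)\,\phi(s)\,ds\Big)^2d\xi .$$
Fubini's theorem applies because $f\ge0$ and $K$ is bounded. Taylor expansion of $K$ in its first variable then gives
$$\langle X_h\rangle=\iint K(hs,ht)\,\phi(s)\phi(t)\,ds\,dt=O(|h|^k). \tag{6}$$

**Step 3: they cannot be small at an endpoint.** Let $U\in\mathcal U_+$ and $w=u+c$, and suppose $\alpha(w)>0$. In this step $h>0$ is small and constants depend on $U$.

Just to the left of $w$, the kernel $\chi(U,\xi)$ is comparable to $(w-\xi)^\lambda$. Since $\chi=f\bar\chi$ and $\int\bar\chi=\langle\rho\rangle$, Cauchy–Schwarz gives
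$$C^{-1}h^{\lambda+2}\le\Big(\int_{w-h/2}^w\sqrt\chi\,d\xi\Big)^2\le\langle\rho\rangle\int_{w-h/2}^wf\,d\xi .$$

To the right of $w$, $f(U,\cdot)$ vanishes. So for $w-h<\xi<w-h/2$, the inner integral in $X_h(U)$ equals $h^{-1}\int_\xi^wf$, which is at least $C^{-1}h^{\lambda+1}$. Hence $X_h(U)\ge C^{-1}h^{2\lambda+3}$, and $h^{-k}X_h(U)\to\infty$ as $h\downarrow0$.

By (6) and Fatou's lemma, such states $U$ form a $\nu$-null set. Taking $h<0$ gives the same conclusion for the endpoint $u-c$. Countably many sets $\{\alpha>0\}$ cover $I$, so
$$u-c\notin I\quad\text{and}\quad u+c\notin I\qquad\text{for $\nu$-a.e. }U\in\mathcal U_+. \tag{7}$$

**Step 4: conclusion.** If $U\in\mathcal U_+\cap\operatorname{supp}\nu$ and $|\xi-u|<c$, then $\chi(\cdot,\xi)>0$ near $U$, so $\xi\in I$. Together with (7), this shows that $(u-c,u+c)$ is a connected component of $I$ for $\nu$-a.e. $U\in\mathcal U_+$.

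There are countably many components, and this interval determines $U$. Thus on $\mathcal U_+$ the measure $\nu$ consists of atoms whose intervals are pairwise disjoint. If there are none, then $\nu=\delta_0$.

Otherwise let $U_*$ be such an atom, of mass $b>0$. For a.e. $(\xi,\zeta)$ with both entries in its interval, (5) reads
$$(b-b^2)\,\theta\,(\zeta-\xi)\,\chi(U_*,\xi)\,\chi(U_*,\zeta)=0 .$$
Hence $b=1$. ∎

**Proposition 4.** *Let $U_n:Q\to\mathcal U$ satisfy $\int_Q\rho_nr_n^a\le C$. Suppose that, for each $g\in\mathcal G$, the sequence $\partial_t\eta_g(U_n)+\partial_xH_g(U_n)$ is the sum of a relatively compact sequence in $H^{-1}(Q)$ and a bounded sequence in $L^1(Q)$. Then a subsequence of $(U_n)$ converges in $L^2(Q)$.*

*Proof.* By (3), $U_n$ is bounded in $L^p$. Let $\nu_{t,x}$ be the Young measure of a subsequence, on the half-plane $\{\rho\ge0\}$. By lower semicontinuity, for a.e. $(t,x)$ it is carried by $\mathcal U$ and satisfies $\langle\rho r^a\rangle<\infty$.

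For $g\in\mathcal G$ we have $|\eta_g|+|H_g|\le C_g\,\rho(1+c)$, because $u+\theta zc=(u+zc)+(\theta-1)zc$. Thus $\eta_g$ and $H_g$ extend continuously by zero to $\{\rho=0\}$, and $\eta_g(U_n)$, $H_g(U_n)$ are bounded in $L^p$.

Now (T2) and (T3) give (4) for a.e. $(t,x)$. By Lemma 3 the subsequence converges in measure, and hence in $L^2$. ∎

## 4. The approximation

### 4.1. A convexity inequality

For $U,V\in\mathcal U_+$, set
$$\eta_g(V|U)=\eta_g(V)-\eta_g(U)-\nabla\eta_g(U)\,(V-U),$$
$$H_g(V|U)=H_g(V)-H_g(U)-\nabla\eta_g(U)\,\big(F(V)-F(U)\big).$$
The next lemma uses the convexity principle behind flux vector splitting; see Bouchut [Bo].

**Lemma 5.** *Let $g\in C^2$ be convex. If $|u|+\theta c<\ell$ at both $U$ and $V$, then $|H_g(V|U)|\le\ell\,\eta_g(V|U)$.*

*Proof.* Consider $\Gamma(U)=\ell U+F(U)$ on $\mathcal O=\{U\in\mathcal U_+:u+\ell>\theta c\}$. With $j=\rho(u+\ell)$,
$$\Gamma_1=j,\qquad \Gamma_2+\ell\,\Gamma_1=j^2/\rho+\kappa\rho^\gamma,\qquad \mathcal O=\{0<\theta\rho^{1+\theta}<j\}.$$
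For fixed $j>0$, as $\rho$ increases through this range, $j^2/\rho+\kappa\rho^\gamma$ decreases strictly from $+\infty$ to $C_\gamma j^{2\gamma/(\gamma+1)}$. The last expression is convex in $j$, so $\Gamma$ maps $\mathcal O$ bijectively onto a convex open set. It is a diffeomorphism, since $\Gamma'$ has the distinct positive eigenvalues $\ell+u\pm\theta c$.

Let $S=(\ell\eta_g+H_g)\circ\Gamma^{-1}$. By (T1), $\nabla S\circ\Gamma=\nabla\eta_g$, and therefore $S''\Gamma'=\eta_g''$. Both Hessians are symmetric. So in an eigenbasis of $\Gamma'$ the form $S''$ is diagonal, and its entries are nonnegative because $\eta_g''\ge0$. Hence $S$ is convex.

The tangent inequality for $S$ between $\Gamma(U)$ and $\Gamma(V)$ is exactly $\ell\eta_g(V|U)+H_g(V|U)\ge0$. The reflection $q\mapsto-q$, $g\mapsto g(-\,\cdot)$ gives the other sign. ∎

### 4.2. The scheme

For $n\ge1$, put
$$\delta=2^{-n},\qquad L=(\gamma+1)(n+1),\qquad \Lambda_n=\{U\in\mathcal U_+:|u|+c\le n\}.$$
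The set $\Lambda_n$ is convex, being defined by $|q|+\rho^{1+\theta}\le n\rho$. On $\Lambda_{n+1}$ we have $|u|+\theta c<L/2$. Divide $\mathbb T$ into cells of length $\delta$, and write $f^\pm(x)=f(x\pm\delta)$.

*Initial data.* Replace $U_0(x)$ by $(1/n,0)$ wherever $U_0(x)\notin\Lambda_n$, then average over each cell. The result $U_0^n$ takes values in $\Lambda_n$ and converges to $U_0$ in $L^1$. For $g=1+|\xi|^a$, the convex function $\eta_g$ is comparable to $\rho r^a$. Jensen's inequality therefore gives $\sup_n\int\rho_0^n(r_0^n)^a<\infty$.

*Noise.* As in [BV], we cut off the noise outside $\Lambda_n$. Let $\pi_n$ be the projection onto the first $n$ coordinates of $\ell^2$, and set
$$\sigma^n(x,U)=\min\{1,(n-|u|-c)_+\}\ \frac1\delta\int_{\text{cell of }x}\pi_n\sigma(y,U)\,dy .$$
This function is continuous in $U$, and $|\sigma^n|\le A_0r$. Moreover,
$$\text{for a.e. }x,\qquad \sigma^n(x,\cdot)\to\sigma(x,\cdot)\ \text{ locally uniformly on }\mathcal U_+. \tag{8}$$
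To see this, apply Lebesgue's differentiation theorem to $x\mapsto\sigma(x,\cdot)\in C(B;\ell^2)$, for compact sets $B$ exhausting $\mathcal U_+$. Then use that $\pi_n\to\mathrm{Id}$ uniformly on compact subsets of $\ell^2$.

We seek $U=U_n$, constant in $x$ on each cell, with $U(0)=U_0^n$ and
$$dU+\Big[\frac{F(U^+)-F(U^-)}{2\delta}-L\,\frac{U^+-2U+U^-}{2\delta}\Big]dt=\big(0,\ \rho\,\sigma^n(x,U)\cdot dW\big). \tag{9}$$
This is a finite system of stochastic differential equations.

Let $g\in C^2$, and note that $\rho\,\partial_q\eta_g=\eta_{g'}$ and $\rho^2\partial_q^2\eta_g=\eta_{g''}$. While the density is positive, Itô's formula gives
$$d\eta_g+\Big[\frac{H_g^+-H_g^-}{2\delta}-L\,\frac{\eta_g^+-2\eta_g+\eta_g^-}{2\delta}\Big]dt=\Big(\tfrac12\eta_{g''}|\sigma^n|^2-D_g\Big)dt+\eta_{g'}\sigma^n\cdot dW, \tag{10}$$
where
$$D_g=\frac1{2\delta}\sum_\pm\Big(L\,\eta_g(U^\pm|U)\mp H_g(U^\pm|U)\Big).$$
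The bracket in (10) has zero integral over $\mathbb T$. If $g$ is convex and $U$ takes values in $\Lambda_{n+1}$, Lemma 5 with $\ell=L/2$ gives
$$D_g\ge\frac L{4\delta}\sum_\pm\eta_g(U^\pm|U)\ge0. \tag{11}$$

**Lemma 6.** *Equation (9) has a weak solution $(U_n,W_n)$ on $[0,T]$ such that $U_n$ takes values in $\Lambda_n$.*

*Proof.* Put $\rho_*=\frac12e^{-LT/\delta}\min\rho_0^n>0$. The step functions with values in $\Lambda_{n+1}\cap\{\rho\ge\rho_*\}$ form a compact set $\mathcal C$, on which the coefficients of (9) are continuous. Extend them to bounded continuous functions and apply (T4), adjoining independent Brownian motions $\beta_k$ for $k>n$.

Stop the solution at time $T$ or when it first reaches $\partial\mathcal C$. Until then,
$$\partial_t\rho=\frac{(L-u^+)\rho^++(L+u^-)\rho^-}{2\delta}-\frac L\delta\rho\ge-\frac L\delta\rho,$$
so $\rho\ge2\rho_*$.

Next take $g=(|\xi|-n)_+^3$. On $\mathcal U_+$, the function $\eta_g\ge0$ vanishes exactly on $\Lambda_n$. The functions $\eta_{g'}$ and $\eta_{g''}$ vanish on $\Lambda_n$, and $\sigma^n$ vanishes outside it. By (10) and (11), $\int_{\mathbb T}\eta_g(U)$ is nonincreasing, so it remains zero. Thus $U$ stays in $\Lambda_n$, and it never reaches $\partial\mathcal C$. ∎

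### 4.3. Estimates

The bracket in (10) equals $\partial_x(H_g+R_g)$, where $R_g$ is defined by
$$(H_g+R_g)(x)=\frac1{2\delta}\int_0^\delta\Big(H_g(x+y)+H_g(x-y)-L\big[\eta_g(x+y)-\eta_g(x-y)\big]\Big)dy .$$
Since $U_n$ is a step function,
$$|R_g|\le\sum_\pm\big(|H_g^\pm-H_g|+L|\eta_g^\pm-\eta_g|\big). \tag{12}$$

**Lemma 7.** *The solutions $U_n$ satisfy, uniformly in $n$,*
$$\sup_t\mathbb E\int_{\mathbb T}\rho r^a+\mathbb E\sup_t\int_{\mathbb T}\eta_E+\mathbb E\int_QD_E\le C. \tag{13}$$
*If $g''$ is bounded, then $|D_g|\le\|g''\|_\infty D_E$, and $\mathbb E\int_Q|R_g|^2\to0$ as $n\to\infty$.*

*Proof.* For $g=1+|\xi|^a$ we have $\eta_{g''}|\sigma^n|^2\le C\rho r^a\le C\eta_g$. Integrate (10) over $\mathbb T$, take expectations, and use (11) and Gronwall's lemma. This bounds the first term of (13).

Next integrate (10) with $g=\xi^2/2$. The integrands $\rho|\sigma^n|^2$ and $q\sigma^n$ are bounded in $L^2(\Omega\times Q)$ by (3). Doob's inequality then bounds the other two terms.

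The bound on $D_g$ follows from (11), because $D_g$ is linear in $g$ and $\frac12\|g''\|_\infty\xi^2\pm g$ is convex.

It remains to estimate $R_g$. Let $P_n$ denote constants that may depend on $g$ and grow at most polynomially in $n$. For $U,V\in\Lambda_n$, put $d=|\rho_V-\rho_U|+\rho_V|u_V-u_U|$. We have
$$\eta_E(V|U)=\tfrac12\rho_V(u_V-u_U)^2+\theta^2\int_{\rho_U}^{\rho_V}(\rho_V-s)\,s^{\gamma-2}\,ds .$$
Use $s^{\gamma-2}\ge n^{-1/\theta}s^{\gamma-1}$ and keep only the middle third of the interval. This shows that the integral is at least $n^{-1/\theta}(|\rho_V-\rho_U|/3)^{\gamma+1}$. Since $\gamma+1>2$, it follows that
$$d^{\gamma+1}\le P_n\,\eta_E(V|U).$$

As functions of $(\rho,u)$ on $\{|u|\le n,\ c\le n\}$, both $\eta_g$ and $H_g$ have $\rho$-derivative bounded by $P_n$ and $u$-derivative bounded by $P_n\rho$. Their values at $U$ and $V$ thus differ by at most $P_nd$.

By (12) and (11), $|R_g|^{\gamma+1}\le P_n\,\delta\,D_E$. Hence $\mathbb E\int_Q|R_g|^{\gamma+1}\le P_n2^{-n}\to0$, which implies the claim. ∎

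## 5. Tightness

**Lemma 8.** *The laws of $U_n$ are tight in $L^2(Q)$ with its norm topology.*

*Proof.* Fix $g\in\mathcal G$. Put $B=\eta_{g'}(U_n)\sigma^n$ and $M(t)=\int_0^tB\cdot dW_n$. By (10),
$$\partial_t\eta_g(U_n)+\partial_xH_g(U_n)=X_n^g+Y_n^g,$$
where
$$X_n^g=\partial_tM-\partial_xR_g,\qquad Y_n^g=\tfrac12\eta_{g''}|\sigma^n|^2-D_g .$$
By Lemma 7, $\mathbb E\|Y_n^g\|_{L^1}\le C_g$. Also $\partial_xR_g\to0$ in law in $H^{-1}(Q)$, so this sequence is tight.

Let $m_{jk}$ be the pairing of $\partial_tM$ with $\sin(\pi jt/T)e^{-2\pi ikx}$, for $j\ge1$ and $k\in\mathbb Z$. If $\hat B_k$ denotes the spatial Fourier coefficient, then
$$m_{jk}=\int_0^T\sin(\pi jt/T)\,\hat B_k(t)\cdot dW_n .$$
The Itô isometry and Parseval's identity give $\sum_k\mathbb E|m_{jk}|^2\le\mathbb E\int_Q|B|^2\le C_g$ for each $j$. Hence
$$\mathbb E\sum_{j,k}(j^2+k^2)^{-3/4}|m_{jk}|^2\le C_g\sum_jj^{-3/2}<\infty .$$
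The $H^{-1}(Q)$ norm corresponds to the weight $(j^2+k^2)^{-1}$, so balls for the weight above are compact in $H^{-1}(Q)$. Thus $(X_n^g)_n$ is tight in $H^{-1}(Q)$.

Let $\varepsilon>0$. Since $\mathcal G$ is countable, we can choose constants $N$, $N_g$ and compact sets $\mathcal K_g\subset H^{-1}(Q)$ such that, for every $n$, with probability at least $1-\varepsilon$,
$$\int_Q\rho_nr_n^a\le N,\qquad X_n^g\in\mathcal K_g\ \text{ and }\ \|Y_n^g\|_{L^1}\le N_g\ \text{ for all }g\in\mathcal G .$$
By Proposition 4, the set of all realizations, for all $n$, that satisfy these conditions is relatively compact in $L^2(Q)$. ∎

## 6. Proof of Theorem 1

**The limit.** By Lemma 8, the pairs $(U_n,W_n)$ are tight in the Polish space $L^2(Q)\times C([0,T])^{\mathbb N}$. Along a subsequence, they have copies on one probability space that converge almost surely to a pair $(U,W)$. After a further extraction, the copies of $U_n$ converge a.e. on $\Omega\times Q$, and $U_0^n\to U_0$ a.e. Property 2 follows from (13), Lemma 2 and Fatou's lemma.

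For each $t$, the increments of $W_n$ after time $t$ are independent of $(U_n\mathbf 1_{(0,t)},W_n(\cdot\wedge t))$. Both objects are continuous functions of $(U_n,W_n)$, so the independence passes to the limit. Therefore $W$ is a sequence of independent Brownian motions for the usual augmentation $(\mathcal F_t)$ of the filtration generated by $(U\mathbf 1_{(0,t)},W(\cdot\wedge t))$.

The continuous adapted processes $h^{-1}\int_{(t-h)_+}^tU\,ds$ converge to $U$ in $L^2(\Omega\times Q)$ as $h\downarrow0$. So we may take $U$ to be predictable.

**The entropy inequality when $g''$ is bounded.** Fix such a convex $g$, and fix $\varphi\ge0$. Write the left side of (2) as $Z+\int_0^Tf\cdot dW$, where $f=\int_{\mathbb T}\eta_{g'}\sigma\varphi\,dx$. Define $Z_n$ and $f_n$ in the same way from $U_n$, $\sigma^n$ and $U_0^n$. On the original probability spaces, (10) and (11) give
$$Z_n+\int_0^Tf_n\cdot dW_n\ge-\int_QR_g\,\partial_x\varphi . \tag{14}$$

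The functions $\eta_g$, $H_g$, $\eta_{g'}\sigma^n$ and $\eta_{g''}|\sigma^n|^2$ are bounded by $C\rho r^3$. By (8) and Lemma 2, the copies satisfy
$$Z_n\to Z\ \text{ in }L^2(\Omega),\qquad f_n\to f\ \text{ in }\mathcal H:=L^2(\Omega\times(0,T);\ell^2).$$

We handle the stochastic integral by the classical step approximation, which goes back to Skorokhod. Divide $[0,T]$ into $k$ equal intervals. Let $\Pi_kf$ be zero on the first interval, and on each later one let it be the mean of $\pi_kf$ over the preceding interval. The operators $\Pi_k$ are contractions, converge strongly to the identity, and preserve predictability. The integral $S_k(f,W)=\int_0^T\Pi_kf\cdot dW$ is a finite sum that depends continuously on $(f,W)$.

Write $y_-=\max(-y,0)$. By (14), Lemma 7 and the Itô isometry,
$$\mathbb E\big(Z_n+S_k(f_n,W_n)\big)_-\le\|f_n-\Pi_kf_n\|_{\mathcal H}+o(1)\qquad(n\to\infty).$$
The expectation and the norm depend only on the law of $(U_n,W_n)$, so the inequality also holds for the copies. Fatou's lemma gives
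$$\mathbb E\big(Z+S_k(f,W)\big)_-\le\|f-\Pi_kf\|_{\mathcal H}.$$
Letting $k\to\infty$ yields $\mathbb E\big(Z+\int_0^Tf\cdot dW\big)_-=0$. This is (2).

**General $g$.** Define $g_k$ by $g_k''=\min(g'',k)$, $g_k(0)=g(0)$ and $g_k'(0)=g'(0)$. On any bounded interval, $g_k=g$ for large $k$. Also $|g_k'(\xi)|\le C(1+|\xi|)$ uniformly in $k$.

In (2) for $g_k$, bound $\eta_{g_k''}$ from above by $\eta_{g''}$. All other terms converge in $L^2(\Omega)$, by the Itô isometry and dominated convergence with majorant $C\rho r^3$. This proves Property 3.

**Continuity in time.** Both $F(U)$ and $\rho\sigma$ are square integrable on $\Omega\times Q$, and $U_0\in L^2(\mathbb T)$. Hence
$$\hat U(t)=U_0-\int_0^t\partial_xF(U)\,ds+\Big(0,\int_0^t\rho\,\sigma(x,U)\cdot dW\Big)$$
is adapted and continuous in $H^{-1}(\mathbb T)$.

We have $(\eta_1,\eta_\xi)=U$ and $(H_1,H_\xi)=F(U)$. So (2) with $g=\pm1$ and $g=\pm\xi$ is the weak form of (1), and by linearity it holds for test functions of either sign. Comparing it with the definition of $\hat U$ gives $\int_Q(U-\hat U)\,\partial_t\varphi=0$ almost surely, for each $\varphi\in C_c^1([0,T)\times\mathbb T)$.

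Choose countably many $\varphi$ whose time derivatives are dense in $L^2(Q)$. It follows that $U=\hat U$ for a.e. $(\omega,t)$. Replacing $U$ by $\hat U$ gives Property 1 and preserves Properties 2 and 3. ∎

## 7. Why continuity must be understood in $\ell^2$

Choose smooth functions $\sigma_k=\sigma_k(\rho)$ with values in $[0,1]$, with pairwise disjoint supports in $(1,3)$, and with $\sigma_k(1+1/k)=1$. Each is continuous, and $\sum_k\sigma_k^2\le1$.

The spatially constant processes $\rho=1+1/k$, $u=\beta_k(t)$ solve (1), with or without added viscosity. All their moments are bounded uniformly in $k$. They converge in law to the process with $\rho=1$ and $u$ a Brownian motion. Cutting off the noise at levels of $|u|$ tending to infinity does not change this limit.

The limit does not solve (1), because every $\sigma_k$ vanishes at $\rho=1$. Thus coordinatewise continuity alone does not justify the passage to the limit in [BV, §5.3].

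## References

[Ba] J. M. Ball, A version of the fundamental theorem for Young measures, *Lecture Notes in Physics* 344, Springer, 1989, 207–215.

[Bo] F. Bouchut, Entropy satisfying flux vector splittings and kinetic BGK models, *Numer. Math.* 94 (2003), 623–672.

[BS] J. Bendat, S. Sherman, Monotone and convex operator functions, *Trans. Amer. Math. Soc.* 79 (1955), 58–71.

[BV] F. Berthelin, J. Vovelle, Stochastic isentropic Euler equations, *Ann. Sci. Éc. Norm. Supér.* 52 (2019), 181–254; arXiv:1310.8093.

[CHW] G.-Q. Chen, F. Huang, D. Wang, Global martingale entropy solutions to the stochastic isentropic Euler equations, arXiv:2512.22719.

[CK] A. Chaudhary, U. Koley, A convergent finite volume scheme for the stochastic barotropic compressible Euler equations, arXiv:2108.12201.

[CP] G.-Q. Chen, M. Perepelitsa, Vanishing viscosity limit of the Navier–Stokes equations to the Euler equations for compressible fluid flow, *Comm. Pure Appl. Math.* 63 (2010), 1469–1504.

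[Da] C. M. Dafermos, *Hyperbolic Conservation Laws in Continuum Physics*, 4th ed., Springer, 2016, chapter "Compensated Compactness".

[DCL] X. Ding, G.-Q. Chen, P. Luo, Convergence of the Lax–Friedrichs scheme for isentropic gas dynamics I, II, *Acta Math. Sci.* 5 (1985); G.-Q. Chen, part III, ibid. 6 (1986).

[Di] R. J. DiPerna, Convergence of the viscosity method for isentropic gas dynamics, *Comm. Math. Phys.* 91 (1983), 1–30.

[DK] R. Dai, J. Kuan, K. Tawri, S. Čanić, K. Trivisa, Stochastic compressible Euler equations with frictional damping: existence of $L^\infty$ martingale solutions and asymptotic porous medium-like behavior, arXiv:2603.17348.

[FN] J. Feng, D. Nualart, Stochastic scalar conservation laws, *J. Funct. Anal.* 255 (2008), 313–373.

[IW] N. Ikeda, S. Watanabe, *Stochastic Differential Equations and Diffusion Processes*, 2nd ed., North-Holland, 1989.

[Lo] K. Löwner, Über monotone Matrixfunktionen, *Math. Z.* 38 (1934), 177–216.

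[LPS] P.-L. Lions, B. Perthame, P. E. Souganidis, Existence and stability of entropy solutions for the hyperbolic systems of isentropic gas dynamics in Eulerian and Lagrangian coordinates, *Comm. Pure Appl. Math.* 49 (1996), 599–638.

[LPT] P.-L. Lions, B. Perthame, E. Tadmor, Kinetic formulation of the isentropic gas dynamics and $p$-systems, *Comm. Math. Phys.* 163 (1994), 415–431.

[LW] P. G. LeFloch, M. Westdickenberg, Finite energy solutions to the isentropic Euler equations with geometric effects, *J. Math. Pures Appl.* 88 (2007), 389–429.
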